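\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\Mat}{\operatorname{M}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\setminus}{\smallsetminus}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\calD{\mathcal{D}}
\def\calN{\mathcal{N}}
\def\lcro{\mathopen{[\![}}
\def\rcro{\mathclose{]\!]}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Not}[Def]{Notation}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{The exact length of sums of idempotent matrices in positive characteristic}
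\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every field of characteristic $p>0$ and every $n$, we determine how many idempotents are needed to
decompose all the $n\times n$ matrices that are sums of idempotents. In particular, four are enough
for large $n$ over every such field, which answers a question of de Seguins Pazzis.
For $p\geq 11$, the optimal threshold is $n\geq 2\lfloor (p-3)^2/16\rfloor$.
\end{abstract}

\section{Introduction}

Throughout, $\K$ is a field of characteristic $p>0$, with prime subfield $\F_p$ and algebraic closure
$\overline{\K}$, and $\N=\{0,1,2,\dots\}$. De Seguins Pazzis \cite{dSP} showed that the sums of
idempotents of $\Mat_n(\K)$ are the matrices with trace in $\F_p$, and asked for the least integer
$s_n(\K)$ such that all of them are sums of $s_n(\K)$ idempotents. Obviously $s_1(\K)=p-1$. For
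$n\geq 2$, he proved that
$$1+\Bigl\lfloor\frac{p-1}{n}\Bigr\rfloor\leq s_n(\K)\leq 5+\Bigl\lfloor\frac{p-1}{n}\Bigr\rfloor.$$
He also obtained $s_n(\K)\leq 3$ if $\#\K\leq 3$, and $s_n(\K)\leq 4$ if $p\leq 3$ or if $\K=\F_p$ and
$n$ is large. Two questions were left open:
\begin{enumerate}[(i)]
\item Does $s_n(\K)\leq 4$ hold for large $n$ when $\K$ is not a prime field?
\item What is the exact value of $s_n(\K)$?
\end{enumerate}
The later work that we know of concerns three summands. Tang, Zhou and Su \cite{TZS} proved that
$s_n(\F_p)\geq 4$ for $p\geq 5$, and \cite{dSP3} shows that in characteristic $2$ a sum of idempotents
becomes a sum of three once it is bordered with enough zeros.

We answer both questions: the next three statements decide, for all $m$ and all $n\geq 2$, whether
$s_n(\K)\leq m$.

\begin{theo}\label{four}
Let $n\geq 1$. Then $s_n(\K)\leq 4$ iff both of the following hold:
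\begin{enumerate}[(i)]
\item $16\,n\geq (p-1)^2$;
\item $n\in a\N+(p-2a)\N$ for every integer $a$ with $1\leq a<p/2$.
\end{enumerate}
\end{theo}

\begin{theo}\label{five}
Let $n\geq 2$ and $m\geq 5$, and set $Q_m(n,t):=t^2-mnt+mn^2$. Then $s_n(\K)\leq m$ iff both of the
following hold:
\begin{enumerate}[(i)]
\item every class modulo $p$ contains an integer $t$ with $Q_m(n,t)\leq mn$;
\item every class modulo $p$ contains an integer $t$ with $Q_m(n,t)\leq m\gcd(n,t)^2$.
\end{enumerate}
\end{theo}

\begin{prop}\label{three}
Let $n\geq 2$. Then $s_n(\K)\geq 3$, with equality iff $\#\K\leq 3$ or $(p,n)\in\{(2,3),(3,2)\}$.
\end{prop}

Thus $s_n(\K)$ depends only on $n$ and $p$ as soon as $\#\K\geq 4$. Here are two explicit consequences.

\begin{cor}\label{threshold}
One has $s_n(\K)\leq 4$ for all $n\geq n_0(p)$, where
$$n_0(2)=n_0(3)=n_0(5)=1,\quad n_0(7)=3,\quad
n_0(p)=2\Bigl\lfloor\frac{(p-3)^2}{16}\Bigr\rfloor\ \text{ for } p\geq 11.$$
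Whatever the field, no smaller positive integer has this property.
\end{cor}

\begin{cor}\label{bounds}
Let $n\geq 2$ and $\mu:=\bigl\lceil 2+\sqrt{4+p^2/n^2}\,\bigr\rceil$. Then $s_n(\K)\leq\mu$; in
particular $s_n(\K)\leq 5$ for $n\geq p/\sqrt5$. If $n\geq 5$ and $\#\K\geq 4$, then
$s_n(\K)\in\{\mu-1,\mu\}$.
\end{cor}

Several of our tools come from work in characteristic $0$ or over algebraically closed fields. Sums of
complex idempotent matrices and their lengths were studied by Wu \cite{Wu} and Wang \cite{Wang}. For
scalar operators, the special role of four summands and of the numbers $\frac12(m\pm\sqrt{m^2-4m})$ was
found by Kruglyak, Rabanovich and Samo\u{\i}lenko \cite{RS,KRS}. Crawley-Boevey \cite{CB1,CB2} related
sums of matrices from given similarity classes to roots of quivers. We borrow his lifting argument, the
reflections of Gelfand and Ponomarev \cite{GP}, and an additive form of Scott's inequality
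\cite{Scott}. As we must reach every similarity class over a possibly finite field, we prove the
versions that we use.

Sections \ref{sec:two} to \ref{sec:systems} collect the tools. The lower bounds are proved in Section
\ref{sec:lower}, and the matching decompositions are built in Sections \ref{sec:four} and
\ref{sec:five}. The last two sections deal with Proposition \ref{three} and the corollaries.

\section{Additional notations}

As in \cite{dSP}, $D(A_1,\dots,A_r)$ is a block-diagonal matrix (void blocks are allowed) and $\sim$
stands for similarity. An equality between an integer and an element of $\K$ is to be read in $\K$. For
$A\in\Mat_n(\K)$, we set
$$\rho(A):=\min_{\alpha\in\K}\rk(A-\alpha I_n).$$
Two standard facts will be used freely. First, $A$ is a sum of $m$ idempotents iff $mI_n-A$ is one.
Second, $\left[\begin{smallmatrix}A&Y\\0&B\end{smallmatrix}\right]\sim D(A,B)$ whenever $A$ and $B$ have
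no common eigenvalue in $\overline{\K}$.

For every $m$, the form $Q_m(n,t)=t^2-mn(t-n)$ satisfies
$$Q_m(n,t)=Q_m(n,mn-t)=Q_m(t-n,t),$$
and both substitutions preserve $\gcd(n,t)$. If $n\geq 2$ and $t<n$, then $Q_m(n,t)>mn$. Hence
\begin{equation}\label{range}
n\geq 2\ \text{ and }\ Q_m(n,t)\leq mn\quad\Longrightarrow\quad n\leq t\leq (m-1)n.
\end{equation}
Note that $Q_4(n,t)=(t-2n)^2$. When $m\geq 5$ is fixed, we write
$$\delta:=\sqrt{m(m-4)},\qquad\theta:=\frac{m-\delta}{2},\qquad\theta':=\frac{m+\delta}{2}.$$
Then $\theta\theta'=m$, $\delta>m-3\geq 2$ and $1<\theta<\frac32$. Since
$Q_m(n,t)=(t-\theta n)(t-\theta' n)$, for $n\geq 1$ we have $Q_m(n,t)\leq 0$ iff
$t\in[\theta n,\theta' n]$, and
\begin{equation}\label{dist}
Q_m(n,t)=x(x+\delta n)\quad\text{if $t$ lies at distance $x>0$ from $[\theta n,\theta' n]$.}
\end{equation}
This interval has length $\delta n$, so it meets every class modulo $p$ if $p\leq\delta n$.

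\section{Differences of two idempotents}\label{sec:two}

\begin{Not}
Let $\calD$ be the set of all square matrices over $\K$ that are differences of two idempotents, and
$\calD_2$ the set of all sums of two matrices of $\calD$. We write $n_k(A,\lambda)$ for the number of
Jordan blocks of $A$ of size at least $k$ for $\lambda\in\overline{\K}$.
\end{Not}

Both sets are stable under similarity, block-diagonal sums and $A\mapsto -A$. Moreover, $A$ is a sum of
four idempotents iff $A-2I_n\in\calD_2$. The following theorem is due to Hartwig and Putcha \cite{HP}
and, over an arbitrary field, to de Seguins Pazzis \cite[Theorems 1 and 5]{dSP2}.\footnote{The
inequalities are those established in Section 7 of \cite{dSP2}; they are printed in reverse in the
definition of intertwined sequences in the arXiv version.}

\begin{theo}\label{HP}
If $p\neq 2$, then $A\in\calD$ iff
\begin{enumerate}[(i)]
\item $n_{k+1}(A,1)\leq n_k(A,-1)$ and $n_{k+1}(A,-1)\leq n_k(A,1)$ for all $k\geq 1$;
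\item $n_k(A,\lambda)=n_k(A,-\lambda)$ for all $k\geq 1$ and
$\lambda\in\overline{\K}\setminus\{0,1,-1\}$.
\end{enumerate}
If $p=2$, then $A\in\calD$ iff its Jordan blocks for the eigenvalues outside $\{0,1\}$ all have even size.
\end{theo}

The eigenvalue $0$ plays no part in these conditions, whence:

\begin{cor}\label{border}
A block-triangular matrix with two diagonal blocks, one in $\calD$ and the other nilpotent, belongs to
$\calD$.
\end{cor}

\section{Prescribing a diagonal block}

The next lemma is a block version of the main step in Fillmore's theorem \cite{Fillmore}. We claim no
novelty for it.

\begin{lemme}[Corner lemma]\label{corner}
Let $A\in\Mat_n(\K)$ and $Z\in\Mat_h(\K)$, with $1\leq h\leq\rho(A)$ and $2h\leq n$. Then
$A\sim\left[\begin{smallmatrix}Z&*\\ *&A'\end{smallmatrix}\right]$ for some $A'\in\Mat_{n-h}(\K)$,
which can be taken non-scalar if $n>2h$.
\end{lemme}

\begin{proof}
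Call a subspace $W$ of $V:=\K^n$ \emph{free} if $\dim(W+AW)=2\dim W$. Let $w$ be the greatest dimension
of a free subspace, and assume that $w<h$.

Let $W$ be free of dimension $w$, so that $S:=W+AW$ has codimension at least $2$. By maximality, every
$x\notin S$ satisfies $Ax\in\alpha_xx+S$ for some $\alpha_x\in\K$. If $x,y$ are independent modulo $S$,
then $\alpha_x=\alpha_{x+y}=\alpha_y$. So $\alpha_x$ is a constant $\alpha$, and $R:=A-\alpha I_n$
satisfies $\im R\subset S=W\oplus RW$.

Pick $y\notin S$. After adding a vector of $W$ to it, we have $Ry\in W$. Let $(x_1,\dots,x_w)$ be a
basis of $W$, and let $W_i$ be spanned by the same vectors with $x_i$ replaced by $x_i+y$. The projection
onto $RW$ along $W\oplus\K y$ kills $W_i$ and maps $RW_i$ bijectively onto $RW$. Hence $W_i$ is free, and
$S_i:=W_i\oplus RW_i$ meets $W$ in the span of the $x_j$ with $j\neq i$. As above,
$\im(A-\alpha_iI_n)\subset S_i$ for some $\alpha_i$, and $\alpha_i=\alpha$ because
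$S+S_i\subset S+\K y\neq V$. It follows that $\im R\cap W=0$, so $\rk R\leq w<h$, a contradiction.

Thus there is a free subspace $W$ with a basis $(x_1,\dots,x_h)$. Set $y_j:=Ax_j-\sum_iZ_{ij}x_i$, and
extend $(x_1,\dots,x_h,y_1,\dots,y_h)$ to a basis of $V$. This gives the required form. If $n>2h$ and
$A'=\beta I$, replace the last basis vector $z$ by $z+x_1$. Since $A(z+x_1)\equiv\beta z+y_1$ modulo
$W$, the new block $A'$ is not scalar.
\end{proof}

With $h=1$, induction gives \textbf{Fillmore's theorem}: a non-scalar matrix $A$ is similar to a matrix
with any prescribed diagonal of sum $\tr A$. A matrix whose diagonal entries all equal $1$ is the sum of
the $n$ idempotents obtained by keeping one column at a time. Therefore:

\begin{cor}\label{tracen}
A non-scalar matrix of $\Mat_n(\K)$ with trace $n$ is a sum of $n$ idempotents.
\end{cor}

\begin{cor}\label{largerank}
Let $A\in\Mat_n(\K)$ and $1\leq h<p$, with $h\leq\rho(A)$ and $2h\leq n$. If $\tr A=e$ for some
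$e\in\lcro 0,2h\rcro$, then $A\in\calD_2$.
\end{cor}

\begin{proof}
Apply Lemma \ref{corner} with $Z=Z_1+Z_2$, where $Z_1,Z_2$ are idempotents whose ranks add up to $e$.
Then $\tr A'=0$. If $n>2h$, we take $A'$ non-scalar; if $n=2h$, then $A'$ is zero or non-scalar since
$p\nmid h$. By Fillmore's theorem, $A'=N_1+N_2$ with $N_1,N_2$ nilpotent. So
$A\sim\left[\begin{smallmatrix}Z_1&*\\0&N_1\end{smallmatrix}\right]
+\left[\begin{smallmatrix}Z_2&0\\ *&N_2\end{smallmatrix}\right]$, and Corollary \ref{border} applies.
\end{proof}

\section{A review of systems of subspaces}\label{sec:systems}

\begin{Def}
An \textbf{$m$-system of type $(n,t)$} is a list $(V;U_1,\dots,U_m)$, where $V$ is a $\K$-vector space
of dimension $n\geq 1$ and the $U_i$ are subspaces with $\sum\dim U_i=t$. Its \textbf{algebra} consists
of the endomorphisms of $V$ that stabilize every $U_i$. The system is a \textbf{brick} if all of them are
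scalar, and is \textbf{local} if each of them is the sum of a scalar and a nilpotent endomorphism.
\end{Def}

For a subspace $U$ of $V$, let $\calN(U):=\{N\in\End(V):\im N\subset U\subset\Ker N\}$. If $P$ is an
idempotent with image $U$, so is every element of $P+\calN(U)$. For the form $(X,Y)\mapsto\tr(XY)$, the
orthogonal of $\calN(U)$ is the stabilizer of $U$. Hence the algebra $E$ of a system satisfies
\begin{equation}\label{perp}
E^\perp=\calN(U_1)+\dots+\calN(U_m).
\end{equation}
This yields a form of the lifting argument of \cite{CB1}.

\begin{lemme}[Lifting lemma]\label{lift}
Let $(V;U_1,\dots,U_m)$ have type $(n,t)$, and let $A\in\End(V)$ have trace $t$. Let $W$ be a subspace
such that $(V;U_1,\dots,U_m,W)$ is local, and assume that $\tr(AX)=0$ for every nilpotent $X$ in the
algebra of this last system. Then, for some $N\in\calN(W)$, the endomorphism $A+N$ is a sum of $m$
idempotents with images $U_1,\dots,U_m$.

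In particular, if $(V;U_1,\dots,U_m)$ is a brick, every $A$ with trace $t$ is such a sum.
\end{lemme}

\begin{proof}
Choose idempotents $P_i$ with images $U_i$. For a nilpotent $X$ in the algebra, we have
$\tr(XP_i)=\tr(X_{|U_i})=0$. So $A-\sum P_i$ is orthogonal to those $X$, and also to the identity. By
\eqref{perp}, it lies in $\sum\calN(U_i)+\calN(W)$. For the last statement, take $W=0$.
\end{proof}

The \textbf{dual} of a system of type $(n,t)$ is $(V^*;U_1^\perp,\dots,U_m^\perp)$. It has type
$(n,mn-t)$, and its algebra is obtained by transposition. The second operation that we need comes from
\cite{GP}.

\begin{lemme}[Reflection lemma]\label{reflect}
Let $(V;U_1,\dots,U_m)$ be local of type $(n,t)$, with $t>n$. Then the $U_i$ span $V$, and there is a
system $(V';U'_1,\dots,U'_m)$ with an anti-isomorphic algebra such that $\dim V'=t-n$ and
$\dim U'_i=\dim U_i$ for all $i$.
\end{lemme}

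\begin{proof}
Fix $i$. The space $\sum_{j\neq i}U_j$ is non-zero because $t>n$. Some projection onto it stabilizes
$U_i$, hence belongs to the algebra, hence is the identity. So $\sum_{j\neq i}U_j=V$.

It follows that the kernel $S$ of the sum map $\bigoplus U_j\to V$ has dimension $t-n$, and that each
projection $S\to U_i$ is onto. Let $S_i$ be its kernel. Consider the algebra of all
$(X_j)\in\prod\End(U_j)$ that stabilize $S$. Passing to the quotient by $S$ identifies it with the algebra
of the given system. Restricting to $S$ identifies it with the algebra of $(S;S_1,\dots,S_m)$, because
$U_i\simeq S/S_i$. The dual of this last system has the required properties.
\end{proof}

\begin{prop}\label{brick}
Let $m\geq 4$, $n\geq 1$ and $t\in\Z$. Assume one of the following:
\begin{enumerate}[(a)]
\item $\gcd(n,t)=1$ and $Q_m(n,t)\leq m$;
\item $m\geq 5$ and $Q_m(n,t)\leq 0$.
\end{enumerate}
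Then some $m$-system of type $(n,t)$ is a brick. Consequently, every matrix of $\Mat_n(\K)$ with trace
$t$ is a sum of $m$ idempotents.
\end{prop}

\begin{proof}
We use induction on $n$, first for $m=4$ and then for $m\geq 5$. If $n=1$, then $0\leq t\leq m$ and the
result is clear. Let $n\geq 2$. By duality, we may assume $t\leq mn/2$. We have $t\geq n$ by
\eqref{range}, and $t=n$ satisfies neither (a) nor (b).

If $n<t<2n$, induction gives a brick of type $(t-n,t)$, to which we apply Lemma \ref{reflect}. If
$2n\leq t\leq mn/2$, then $m\geq 5$, since (a) excludes $t=2n$. Take a brick of four subspaces of type
$(n,2n-1)$, and append any $m-4$ subspaces whose dimensions add up to $t-2n+1$. This is possible because
$t-2n+1\leq\frac{(m-4)n}{2}+1\leq(m-4)n$.
\end{proof}

Let us call $(V;U_1,\dots,U_m)$ \textbf{pointed} if there is a vector $v\neq 0$ such that every $X$ in
its algebra with $Xv=0$ is nilpotent. This amounts to saying that $(V;U_1,\dots,U_m,\K v)$ is local. Over
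an algebraically closed field, the next result is an instance of Kac's theorem \cite{Kac}.

\begin{prop}\label{pointed}
Let $m\geq 5$, $n\geq 1$ and $Q_m(n,t)\leq mn$. Then there is a pointed $m$-system of type $(n,t)$.
\end{prop}

\begin{proof}
We first show that the dual of a pointed system is pointed. Let $E$ be the algebra, $J$ its radical, and
$v$ a vector as above. The left ideal $\{X\in E:Xv=0\}$ is nil, so it lies in $J$. A finite-dimensional
semisimple algebra is a Frobenius algebra: there is a non-zero linear form $\tau$ on $E$ that vanishes on
$J$ and such that $\tau(XE)=0$ only if $X\in J$. The rule $\varphi(Yv):=\tau(Y)$ defines a non-zero linear
form on $Ev$, which we extend to $V$. If $X\in E$ and $\varphi\circ X=0$, then $\tau(XE)=0$, so $X$ is
nilpotent. This proves the claim.

We now use induction on $n$, and we may assume $t\leq mn/2$. If $n=1$ or $t=2n-1$, then case (a) of
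Proposition \ref{brick} gives a brick; if $t\geq 2n$, then case (b) does. Otherwise, \eqref{range} shows
that $n':=t+1-n$ lies in $\lcro 1,n-1\rcro$. Since
$$Q_m(n',t)-mn'=t^2-mnn'=Q_m(n,t)-mn\leq 0,$$
there is a pointed system of type $(n',t)$. Appending its line $\K v$ gives a local $(m+1)$-system of
type $(n',t+1)$. Lemma \ref{reflect} turns it into a local system of type $(n,t+1)$ whose last subspace is
a line, as required.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Our obstructions come from matrices with $\rho(A)\leq 1$. The rank count below is the additive analogue
of the one in \cite{Scott}.

\begin{lemme}\label{factors}
Assume that $A=\alpha I_n+R$ is a sum of $m$ idempotents, with $\rk R\leq 1$. Then there are pairs of
integers $(d_0,t_0),\dots,(d_r,t_r)$, with all $d_j\geq 1$, such that $\sum d_j=n$, $\sum t_j=\tr A$,
$Q_m(d_0,t_0)\leq md_0$, and
\begin{equation}\label{scalarfactor}
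Q_m(d_j,t_j)\leq m\quad\text{and}\quad t_j=d_j\alpha
\end{equation}
for all $j\geq 1$. If $R=0$, then \eqref{scalarfactor} also holds for $j=0$.
\end{lemme}

\begin{proof}
Write $A=P_1+\dots+P_m$, and take a composition series of $\overline{\K}^n$ under the $P_i$. The map
induced by $R$ has rank at most $1$ on one factor, to which we give the index $0$, and is zero on all the
others. Let $d_j$ be the dimension of the $j$-th factor, and $t_j$ the sum of the ranks of the $P_i$ on
it. Taking traces gives the equalities.

Now work on one factor, of dimension $d$, on which $P_i$ has rank $r_i$, and set $t:=\sum r_i$. On
$\Mat_d(\overline{\K})$, the operators $a_0:=-\ad R$ and $a_i:=\ad P_i$ have sum zero. So the maps
$$\Mat_d(\overline{\K})\longrightarrow\bigoplus_{i=0}^m\im a_i\longrightarrow\Mat_d(\overline{\K}),
\qquad X\mapsto(a_iX)_i,\qquad(Y_i)_i\mapsto\sum Y_i$$
have zero composite. By Schur's lemma, the kernel of the first one consists of the scalar matrices. The
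image of the second one is the orthogonal of that kernel. Both maps thus have rank $d^2-1$, whence
$$2(d^2-1)\leq\rk a_0+2\sum_{i=1}^m r_i(d-r_i)\leq\rk a_0+2\Bigl(dt-\frac{t^2}{m}\Bigr).$$
This reads $Q_m(d,t)\leq m(1+\frac12\rk a_0)$. Finally, $\rk a_0=2d-2$ if $R$ has rank $1$ on the
factor, and $a_0=0$ otherwise.
\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem \ref{four}]
The conditions are trivially true for $p=2$, so let $p$ be odd and $s_n(\K)\leq 4$. In Lemma
\ref{factors}, put $e_j:=t_j-2d_j$. Then $|e_0|\leq 2\sqrt{d_0}$, and \eqref{scalarfactor} says that
$|e_j|\leq 2$ and $e_j=d_j(\alpha-2)$.

Set $u:=(p-1)/4$, and apply the lemma with $\alpha=6$ to the matrix $D(6I_{n-1},\beta)$ of trace
$2n+\frac{p-1}{2}$. Let $j\geq 1$. If $|e_j|=1$, then $p$ divides $4d_j\pm1$; if $|e_j|=2$, then $p$
divides $2d_j\pm1$. In all cases $|e_j|\leq d_j/u$. Since $\sum e_j\equiv\frac{p-1}{2}$ modulo $p$ and
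$2\sqrt{d_0}\leq u+d_0/u$, we get
$$2u\leq\Bigl|\sum e_j\Bigr|\leq u+\frac nu.$$
Hence $n\geq u^2$, which is (i).

Next, let $1\leq a<p/2$ and $b:=p-2a$, and apply the lemma to $(2+a^{-1})I_n$. Each $d_j$ is congruent to
$e_ja$, hence to one of $0$, $a$, $2a$, $a+b$, $b$. These integers lie in $\lcro 0,p-1\rcro$ and in
$a\N+b\N$, which also contains $p=2a+b$. So every $d_j$ belongs to $a\N+b\N$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem \ref{five}]
Both conditions hold if $p\leq\delta n$. Assume then that $p>\delta n>2n$ and $s_n(\K)\leq m$, and let
$\sigma\in\F_p$.

\emph{Condition (ii).} Apply Lemma \ref{factors} to $\alpha I_n$, where $\alpha:=\sigma/n$. The integer
$t:=\sum t_j$ lies in the class $\sigma$, and we claim that $Q_m(n,t)\leq m\gcd(n,t)^2$. This is clear if
$t\in[\theta n,\theta' n]$. Replacing $\alpha$ by $m-\alpha$ and each $t_j$ by $md_j-t_j$ if necessary, we
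may assume $t<\theta n$. Choose $j$ with $t_j/d_j\leq t/n$. By \eqref{dist}, the positive number
$x:=\theta d_j-t_j$ satisfies $x(x+\delta)\leq m=\theta(\theta+\delta)$, so $x\leq\theta$. Therefore
$$0\leq td_j-t_jn<nx\leq\theta n<p.$$
But $p$ divides $td_j-t_jn$, so $t/n=t_j/d_j$. Hence
$$\frac{Q_m(n,t)}{\gcd(n,t)^2}=\frac{Q_m(d_j,t_j)}{\gcd(d_j,t_j)^2}\leq m.$$

\emph{Condition (i).} Let us count the pairs of integers $(d,u)$ with $1\leq d<n$ and
$0<Q_m(d,u)\leq m$. For $d=1$, we find $u\in\{0,1,m-1,m\}$. For $d\geq 2$, we have $m<1+\delta d$, so
\eqref{dist} puts $u$ at distance less than $1$ from $[\theta d,\theta' d]$; this leaves at most two
values. There are thus at most $2n<p$ pairs, and we can choose $\alpha\in\F_p$ such that $u\neq d\alpha$
for all of them.

Apply Lemma \ref{factors} to the matrix $D(\alpha I_{n-1},\beta)$ of trace $\sigma$, and set
$t:=\sum t_j$. For $j\geq 1$, the choice of $\alpha$ forces $Q_m(d_j,t_j)\leq 0$, that is,
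$|t_j-md_j/2|\leq\delta d_j/2$. Put $f(x):=\frac12\sqrt{\delta^2x^2+4mx}$, so that $Q_m(d,u)\leq md$ iff
$|u-md/2|\leq f(d)$. As $f'\geq\delta/2$ on $(0,+\infty)$, we obtain
$$|t-mn/2|\leq f(d_0)+\frac{\delta}{2}(n-d_0)\leq f(n).$$
So $t$ lies in the class $\sigma$ and $Q_m(n,t)\leq mn$.
\end{proof}

\section{Sums of four idempotents}\label{sec:four}

The core of Theorem \ref{four} is the following result.

\begin{theo}\label{nonscalar}
Let $A\in\Mat_n(\K)$ be non-scalar. If $\tr A=e$ for an integer $e$ with $e^2\leq 4n$, then
$A\in\calD_2$.
\end{theo}

Corollary \ref{largerank} will handle the matrices that are far from being scalar. For the other ones, we
spread the trace over a large scalar block. The chain of blocks of decreasing sizes used for this is
modelled on the embedding lemma of \cite{dSP}, which corresponds to $\gamma=0$ below.

\begin{lemme}[Staircase lemma]\label{stair}
Let $\gamma\in\K$, $g\geq 1$ and $\lambda_i:=1-i\gamma$. Assume that $\lambda_i+\lambda_j\neq 0$ for all
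$i,j\in\lcro 0,g-1\rcro$ (so $p\neq 2$). Let $M\in\Mat_g(\K)$ have characteristic polynomial
$\prod_{i=0}^{g-1}(X-\lambda_i)$. Then there are square matrices $F$ and $G$, with sizes adding up to
$\binom g2$ and all eigenvalues among $-\lambda_1,\dots,-\lambda_{g-1}$, such that
$$D(M,F,\gamma I-G)\in\calD\quad\text{and}\quad D(\gamma I-F,G)\in\calD.$$
\end{lemme}

\begin{proof}
For $g=1$, take $F$ and $G$ void. Let $g\geq 2$. Choose a line $L\subset\Ker(M-I)$, and let $M'$
represent the map induced by $M$ on $\K^g/L$. The matrices $M$ and $M'$ have the same Jordan blocks for
every eigenvalue other than $1$, and $-1$ is an eigenvalue of neither. The numbers $n_k(\cdot,1)$ do not
increase along the quotient maps $\K^g\to\K^g/L\to\K^g/\Ker(M-I)$, so
$$n_k(M,1)\geq n_k(M',1)\geq n_{k+1}(M,1).$$
By Theorem \ref{HP}, it follows that $D(M,-M')\in\calD$.

The characteristic polynomial of $M_1:=\gamma I+M'$ is $\prod_{i=0}^{g-2}(X-\lambda_i)$. Let $F_1,G_1$ be
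associated with $M_1$ by induction, and set $F:=D(-M',G_1)$ and $G:=F_1$. The two matrices to be examined
are $D(M,-M',G_1,\gamma I-F_1)$ and $D(M_1,\gamma I-G_1,F_1)$, and both belong to $\calD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonscalar}]
We use induction on $n$. Replacing $e$ by a residue of least absolute value, and then $A$ by $-A$ if
necessary, we assume $0\leq e\leq p/2$. If $e\leq 2$, Corollary \ref{largerank} applies with $h=1$. So let
$e\geq 3$; then $p$ is odd and $n\geq 3$.

Suppose that $e^2\leq 4(n-1)$. Lemma \ref{corner} gives
$A\sim\left[\begin{smallmatrix}0&x\\y&A'\end{smallmatrix}\right]$ with $A'$ non-scalar of trace $e$. By
induction, $A'=B'+C'$ with $B',C'\in\calD$, and Corollary \ref{border} applies to
$\left[\begin{smallmatrix}0&x\\0&B'\end{smallmatrix}\right]$ and
$\left[\begin{smallmatrix}0&0\\y&C'\end{smallmatrix}\right]$.

We are left with $n=\lceil e^2/4\rceil$. If $e=3$, then $n=3$ and $2I_3-A$ is a sum of three idempotents
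by Corollary \ref{tracen}, so $-A\in\calD_2$. Let finally $e\geq 4$, and set $h:=\lceil e/2\rceil$ and
$h':=\lfloor e/2\rfloor$. Then $n=h^2$ if $e$ is even and $n=h^2-h+1$ if $e$ is odd. In both cases,
\begin{equation}\label{size}
n=h+\binom h2+\binom{h'}{2},\qquad n\geq 2h,\qquad n\geq 4h-5.
\end{equation}
By Corollary \ref{largerank}, we may assume that $k:=\rk(A-\gamma I_n)\in\lcro 1,h-1\rcro$ for some
$\gamma\in\K$.

\vskip 2mm
\noindent\emph{Case 1: $c\gamma=2$ for some $c\in\lcro 1,2h-2\rcro$.}

Set $(d,\varepsilon):=(c,2)$ if $c$ is odd, and $(d,\varepsilon):=(c/2,1)$ if $c$ is even. Then
$d\gamma=\varepsilon$. Proposition \ref{brick}(a), with $m=4$ and the type $(d,2d+\varepsilon)$, shows
that $\gamma I_d\in\calD_2$. The matrix $A$ has at least $n-2k$ Jordan blocks of size $1$ for $\gamma$, and
$n-2k\geq 2h-3\geq d$ by \eqref{size}. So $A\sim D(\gamma I_d,A')$, where $A'$ has trace $e-\varepsilon$.
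It is non-scalar, since $A'-\gamma I$ has rank $k$ and size at least $2k$. From $c\leq e-1$ we get
$4d\leq 2\varepsilon e-\varepsilon^2$, whence $(e-\varepsilon)^2\leq 4(n-d)$. By induction,
$A'\in\calD_2$, and so $A\in\calD_2$.

\vskip 2mm
\noindent\emph{Case 2: there is no such $c$.}

The scalars $\lambda_i=1-i\gamma$ then satisfy $\lambda_i+\lambda_j\neq 0$ for all
$i,j\in\lcro 0,h-1\rcro$. As $k<h$, some $h$-dimensional subspace contains both $\im(A-\gamma I_n)$ and a
vector outside $\Ker(A-\gamma I_n)$. Hence we may assume that
$$A=\begin{bmatrix}A_0&Y\\0&\gamma I_{n-h}\end{bmatrix},\qquad 0<\rk(A_0-\gamma I_h)<h.$$
So $A_0$ is non-scalar, and \eqref{size} gives
$$\tr A_0=e-(n-h)\gamma=\sum_{i=0}^{h-1}\lambda_i+\sum_{i=0}^{h'-1}\lambda_i.$$
Apply Fillmore's theorem and split the resulting matrix into an upper and a lower triangular one. This
yields $A_0=B_0+C_0$, where $B_0$ has characteristic polynomial $\prod_{i<h}(X-\lambda_i)$ and $C_0$ has
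characteristic polynomial $X^{h-h'}\prod_{i<h'}(X-\lambda_i)$. As these $\lambda_i$ are non-zero,
$C_0\sim D(C_1,0_{h-h'})$ for some invertible $C_1$.

Lemma \ref{stair} provides $(F,G)$ for $B_0$ and $(F',G')$ for $C_1$. The four sizes add up to $n-h$.
Split $Y=[\,Y_1\ Y_2\ Y_3\ Y_4\,]$ accordingly. Then $A=B+C$, with
\begin{align*}
B&:=\begin{bmatrix}B_0&[\,Y_1\ \ 0\ \ 0\ \ Y_4\,]\\0&D(F,\gamma I-G,\gamma I-F',G')\end{bmatrix},\\
C&:=\begin{bmatrix}C_0&[\,0\ \ Y_2\ \ Y_3\ \ 0\,]\\0&D(\gamma I-F,G,F',\gamma I-G')\end{bmatrix}.
\end{align*}
The blocks $Y_i$ only stand above $F$, $G$, $F'$ and $G'$, which share no eigenvalue with $B_0$ or $C_0$.
Therefore
\begin{align*}
B&\sim D\bigl(D(B_0,F,\gamma I-G),\,D(\gamma I-F',G')\bigr),\\
C&\sim D\bigl(D(C_1,F',\gamma I-G'),\,D(\gamma I-F,G),\,0_{h-h'}\bigr),
\end{align*}
and both matrices belong to $\calD$.
\end{proof}

\begin{proof}[Proof of the ``if'' part of Theorem \ref{four}]
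Assume (i) and (ii), and let $A\in\Mat_n(\K)$ have trace in $\F_p$. It suffices to show that
$A\in\calD_2$. By (i), $\tr A=e$ for an integer $e$ with $e^2\leq 4n$ (for $p=2$, take $e\in\{0,1\}$). So
Theorem \ref{nonscalar} leaves only the case $A=\gamma I_n$ with $\gamma\neq 0$.

If $\gamma\in\F_p$, then up to sign $\gamma=a^{-1}$ with $1\leq a<p/2$. The integer $b:=p-2a$ is odd, and
$b\gamma=-2$. Proposition \ref{brick}(a), with the types $(a,2a+1)$ and $(b,2b-2)$, shows that
$\gamma I_a$ and $\gamma I_b$ belong to $\calD_2$. By (ii), so does $\gamma I_n$.

If $\gamma\notin\F_p$, then $p$ divides $n$, and we only need $\gamma I_p\in\calD_2$, a fact noted in
\cite{dSP}. Take $M:=D(0,\gamma,\dots,(p-1)\gamma)$ if $p$ is odd, and take $M$ non-zero and nilpotent if
$p=2$. By Theorem \ref{HP}, both $M$ and $\gamma I_p-M$ belong to $\calD$.
\end{proof}

\section{Sums of five idempotents or more}\label{sec:five}

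In this section, $m\geq 5$ and $n\geq 2$.

\begin{prop}\label{twoparts}
Assume that $n<p$ and $Q_m(n,t)\leq mn$. Let $A\in\Mat_n(\K)$ have trace $t$, and assume that
$A-\alpha I_n$ is nilpotent for no $\alpha\in\K$. Then $A$ is a sum of $m$ idempotents.
\end{prop}

\begin{proof}
By Proposition \ref{brick}(b), the symmetry $A\mapsto mI_n-A$ and \eqref{range}, we may assume
$n\leq t<\theta n$. If $t=n$, the hypothesis reads $n\leq m$ and Corollary \ref{tracen} applies.
Otherwise $e:=2n-t$ lies in $\lcro 1,n-1\rcro$. Set $h:=\lceil e/2\rceil$. If $\rho(A)\geq h$, then
$2I_n-A\in\calD_2$ by Corollary \ref{largerank}, so $A$ is a sum of four idempotents.

Assume now that $\rk(A-\alpha I_n)<h$ for some $\alpha\in\K$. Then $A\sim D(A_1,A_2)$, where
$A_1-\alpha I$ is invertible and $A_2-\alpha I$ is nilpotent. The size $j$ of $A_1$ satisfies
$1\leq j<h$. We will find a system of type $(n,t)$, a subspace $W$ and an endomorphism $\widetilde A$ that
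satisfy the assumptions of Lemma \ref{lift}, such that $\widetilde A$ stabilizes $W$ and is represented by
$A_1$ on $W$ and by $A_2$ on $V/W$. This will suffice. Indeed, adding an element of $\calN(W)$ to
$\widetilde A$ changes neither induced map, so the result is still represented by $D(A_1,A_2)$.

\begin{itemize}
\item \emph{The case $j=1$.} Take a pointed system of type $(n,t)$ from Proposition \ref{pointed}, with
its vector $v$, and set $W:=\K v$. The nilpotent elements of the algebra of $(V;U_1,\dots,U_m,W)$ are
those that kill $v$, so they form a nil algebra. Hence they are all strictly upper triangular in some
basis that starts with $v$. In this basis, let $\widetilde A$ be given by $D(A_1,A_2')$, where $A'_2$ is
upper triangular and similar to $A_2$. Then $\tr(\widetilde AX)=0$ for all those nilpotent elements $X$.

\item \emph{The case $j\geq 2$.} By \eqref{dist}, $\theta n-t<m/\delta=\theta\theta'/\delta<2\theta$,
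since $\theta'=\theta+\delta<2\delta$. Also $2j\leq e$. Hence
$$\theta(n-j)\leq t\leq 2(n-j)\leq\theta'(n-j),$$
and Proposition \ref{brick}(b) gives a brick $(V';U'_1,\dots,U'_m)$ of type $(n-j,t)$. By Lemma
\ref{reflect}, the sum map $\bigoplus U'_i\to V'$ is onto, so its kernel $S$ has dimension $t-n+j$. Choose
a subspace $S_0\subset S$ of dimension $t-n$. Set $V:=(\bigoplus U'_i)/S_0$ and $W:=S/S_0$, and let $U_i$
be the image of $U'_i$ in $V$. Then $\dim V=n$, $\dim W=j$, and the projection $V\to V/W=V'$ maps $U_i$
bijectively onto $U'_i$.

An element of the algebra of $(V;U_1,\dots,U_m,W)$ induces a scalar on $V'$. It thus acts by this scalar
on every $U_i$, and hence on $V=\sum U_i$. So this system is a brick, and any $\widetilde A$ that induces
$A_1$ and $A_2$ will do.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of the ``if'' part of Theorem \ref{five}]
Assume (i) and (ii), and let $A\in\Mat_n(\K)$ have trace in $\F_p$. If $p\leq\delta n$, we conclude by
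Proposition \ref{brick}(b). So let $p>\delta n$. By (i) and Proposition \ref{twoparts}, we may assume that
$A=\alpha I_n+N$, where $N$ is nilpotent and in Jordan form.

By (ii), $\tr A=t$ for an integer $t$ such that $(n,t)=(cd,cu)$, with $c\geq 1$, $\gcd(d,u)=1$ and
$Q_m(d,u)\leq m$. Since $c\leq n<p$, we have $d\alpha=u$.

\begin{itemize}
\item \emph{The case $d\geq 2$.} By Proposition \ref{brick}(a) and Lemma \ref{lift}, $\alpha I_d$ is a
sum of $m$ idempotents whose images form a brick. Taking $c$ copies, we get
$\alpha I_n=P_1+\dots+P_m$, where the algebra $E$ of $(\K^n;\im P_1,\dots,\im P_m)$ consists of the
matrices whose $d\times d$ blocks are all scalar. Such a matrix has zero entries at all the positions
$(i+1,i)$, so $N\in E^\perp$. By \eqref{perp}, $N=\sum N_i$ with $N_i\in\calN(\im P_i)$, and $A$ is the sum
of the idempotents $P_i+N_i$.

\item \emph{The case $d=1$.} Here $\alpha=u\in\lcro 0,m\rcro$. Since $N\in\calD$, the matrix $I_n+N$ is a
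sum of two idempotents, which settles the case $1\leq u\leq m-1$. By symmetry, only $u=0$ remains, and then
$\tr A=0$. Condition (i) and \eqref{range} show that $p\leq(m-2)n+1$. Therefore
$$\theta n<\delta n<p\leq\bigl(m-\tfrac32\bigr)n<\theta' n,$$
and Proposition \ref{brick}(b) applies with the type $(n,p)$.\qedhere
\end{itemize}
\end{proof}

\section{When are three idempotents enough?}

\begin{proof}[Proof of Proposition \ref{three}]
We have $Q_3(d,t)=(t-\frac{3d}{2})^2+\frac{3d^2}{4}$. So, in Lemma \ref{factors} with $m=3$, a pair that
satisfies \eqref{scalarfactor} is either $(2,3)$ or $(1,t)$ with $0\leq t\leq 3$. Moreover
$$\Bigl(t_0-\frac{3d_0}{2}\Bigr)^2\leq\frac34\,d_0(4-d_0)\leq 3.$$

Assume that $s_n(\K)\leq 3$. Suppose first that $p\geq 5$; we use the test matrices of \cite{TZS}. With
$\alpha=-1$, the only possible pair in \eqref{scalarfactor} is $(2,3)$, and it requires $p=5$. The matrix
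$-I_n$ thus shows that $p=5$ and that $n$ is even. For $D(1,-I_{n-1})$, the integer $\sum t_j-3n/2$ then
equals $t_0-3d_0/2\in\{-1,0,1\}$, whereas the trace makes it congruent to $2$ modulo $5$. Hence $p\leq 3$.

Suppose next that there is some $\alpha\in\K\setminus\F_p$. No pair satisfies \eqref{scalarfactor} for
this $\alpha$. The matrix $\alpha I_n$ shows that $p\nmid n$. For the matrix $D(\alpha I_{n-1},\beta)$ of
trace $1$, we get $n=d_0\leq 4$; and $n=4$ would force $t_0=6$, which vanishes in $\K$. So
$(p,n)\in\{(2,3),(3,2)\}$.

Conversely, if $\#\K\leq 3$, every square matrix over $\K$ is a sum of three idempotents by
\cite[Proposition 9]{dSP}. Let $(p,n)\in\{(2,3),(3,2)\}$ and $\tr A\in\F_p$. If $A$ is scalar, it equals
$0$, $I_n$ or $2I_n$. If $A$ is non-scalar with trace $n$ or $2n$, Corollary \ref{tracen} applies to $A$
or to $3I_n-A$. In the remaining case, $(p,n)=(3,2)$ and $A$ is similar to a matrix with diagonal $(1,2)$,
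which is the sum of $D(0,1)$ and two other idempotents.

Finally, we rule out $s_n(\K)\leq 2$, for which we may assume $p\leq 3$. Then $X^2+X-1$ is irreducible
over $\F_p$, and its two roots are distinct and not opposite. If $C$ is its companion matrix, Theorem
\ref{HP} gives $D(C,0_{n-2})\notin\calD$. So $I_n+D(C,0_{n-2})$ is not a sum of two idempotents.
\end{proof}

\section{Explicit bounds}

\begin{proof}[Proof of Corollary \ref{threshold}]
For $p=2$, the conditions of Theorem \ref{four} always hold. Let $p$ be odd. By Sylvester's classical
result, if $a$ and $b$ are coprime positive integers, then $a\N+b\N$ contains every integer
$n\geq(a-1)(b-1)$, but not $(a-1)(b-1)-1$. Set $q:=(p-3)/2$. With $b=p-2a$ and $x=a-1$, we have
$(a-1)(b-1)=2x(q-x)$, whose maximum for $x\in\lcro 0,q\rcro$ is $c:=2\lfloor q^2/4\rfloor$. So condition
(ii) of Theorem \ref{four} holds for all $n\geq c$ and fails for $n=c-1$. If $p\geq 11$, then
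$$c\geq\frac{q^2-1}{2}=\frac{(p-1)(p-5)}{8}\geq\frac{(p-1)^2}{16},$$
so the optimal threshold is $c$. For $p=3,5,7$, we have $c=0,0,2$, while condition (i) reads $n\geq 1$,
$n\geq 1$, $n\geq 3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bounds}]
The integer $\mu$ is the least $m\geq 5$ with $p^2\leq m(m-4)n^2$. So $s_n(\K)\leq\mu$ by Proposition
\ref{brick}(b).

Let now $n\geq 5$ and $\#\K\geq 4$. By Proposition \ref{three}, $m:=s_n(\K)\geq 4$. The real numbers $t$
with $Q_m(n,t)\leq mn$ form an interval of length
$$\ell:=\sqrt{m(m-4)n^2+4mn}\leq(m-2)n+2.$$
Condition (i) of Theorem \ref{four} or of Theorem \ref{five} gives $p\leq\ell+1$. Since $n\geq 5$, it
follows that
$$p^2\leq m(m-4)n^2+(6m-4)n+5\leq(m+1)(m-3)n^2,$$
that is, $\mu\leq m+1$.
\end{proof}

\begin{Rem}
The sequence $(s_n(\K))_{n\geq 2}$ need not be monotone. For $p=13$, Theorems \ref{four} and \ref{five}
give $s_4(\K)=5$, $s_5(\K)=6$, $s_{11}(\K)=5$, and $s_n(\K)=4$ for all $n\geq 12$.
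\end{Rem}

\end{document}
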